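# One sharp threshold for secure communication in the secrecy graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the secrecy graph, a node of a Poisson process links to the nodes that are closer to it than its nearest eavesdropper. We prove, in every dimension $d\ge2$, that infinite out-components, infinite in-components and infinite strongly connected components appear at the same density, and that the transition is sharp on both sides. Below it, connection probabilities decay exponentially. Above it, there is a unique infinite strongly connected component, and the radii of finite components have exponential tails. Two distant users can then communicate, in a linear number of hops, with limiting probability $\theta^+\theta^-$, the product of the out- and in-percolation probabilities.

## 1. Introduction

### The model

Let $d\ge2$. The *nodes* $\Pi$ and the *eavesdroppers* $\mathcal E$ are independent Poisson processes in $\mathbb R^d$ of intensities $\lambda,\mu>0$. Put $r(x)=\operatorname{dist}(x,\mathcal E)$.

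A *link rule* is a continuous function $\varphi:(0,\infty)^2\to[0,\infty)$ that is nondecreasing in each variable, is not identically zero, and satisfies $\varphi(a,b)\le\max(a,b)$. The directed graph $G(\lambda,\mu)$ has vertex set $\Pi$, with an edge from $x$ to $y$ when
$$|x-y|<\varphi(r(x),r(y)).$$
The rule is *regular* if $\varphi(ta,tb)\le t\varphi(a,b)$ for all $t\ge1$.

The secrecy graph of Haenggi [9] is the case $\varphi(a,b)=a$. Pinto and Win [15] fix a gain function $g$ and a secrecy rate $0\le\varrho<\log_2(1+\mathsf{SNR}\,g(0))$. These determine the range
$$\rho(a)=g^{-1}\big(2^\varrho g(a)+(2^\varrho-1)/\mathsf{SNR}\big),$$
read as $0$ when the argument exceeds $g(0)$. Their directed, weak and strong $i\mathcal S$-graphs correspond to the rules $\rho(a)$, $\max(\rho(a),\rho(b))$ and $\min(\rho(a),\rho(b))$. All three are regular when $\varrho=0$, and for every $\varrho$ when $g$ is a power law.

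Write $x\to y$ if there is a directed path from $x$ to $y$. A deterministic point in such a statement is added as a node, which changes no other edge. Set
$$\operatorname{rad}^+(x)=\sup\{|y-x|:x\to y\},\qquad \operatorname{rad}^-(x)=\sup\{|y-x|:y\to x\},$$
and $\theta^\pm=\mathbb P(\operatorname{rad}^\pm(0)=\infty)$. For fixed $\mu$, let $\lambda^{\rm out},\lambda^{\rm in},\lambda^{\rm sc}$ be the thresholds for an infinite out-component, in-component and strongly connected component (SCC). They govern secure broadcasting, collection and exchange of data.

### Previous results

Pinto and Win [15] established the existence of phase transitions in the plane. Sarkar and Haenggi [16] gave numerical bounds on the thresholds of the secrecy graph and proved that $\lambda^{\rm out}/\mu\to1$ as $d\to\infty$. They relate the three directed thresholds by the immediate inequality $\lambda^{\rm sc}\ge\max(\lambda^{\rm in},\lambda^{\rm out})$. To my knowledge, equality of the three thresholds, and sharpness on either side, were not known in any dimension.

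Equalities of this kind are known for lattice models with more independence. Andjel, Chabot and Saada [1] treat an epidemic model in which different vertices have independent outgoing edges. Liu, Rolla and Shi [12] treat independent directed edges, where in- and out-clusters have the law of an ordinary percolation cluster. The secrecy graph has neither property, and its range of dependence is unbounded. For undirected Voronoi percolation, subcritical sharpness is due to Duminil-Copin, Raoufi and Tassion [6], and supercritical sharpness to Dembin and Severo [3].

### New results

**Theorem 1.** Let $d\ge2$ and $\mu>0$, and let $\varphi$ be regular. Then
$$\lambda^{\rm out}=\lambda^{\rm in}=\lambda^{\rm sc}=:\lambda_c\in(0,\infty).$$
Moreover, the following hold with constants $c,C>0$ depending on the parameters.

1. If $\lambda<\lambda_c$, then $\mathbb P(\operatorname{rad}^\pm(0)>n)\le Ce^{-cn}$.
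2. If $\lambda>\lambda_c$, then almost surely there is exactly one infinite SCC, and $x\to y$ whenever $x$ has an infinite out-component and $y$ has an infinite in-component. Also
$$\mathbb P(n<\operatorname{rad}^\pm(0)<\infty)\le Ce^{-cn}.$$
3. If $\lambda>\lambda_c$, then $\mathbb P(x\to y)$ and $\mathbb P(x\to y\text{ in at most }C|x-y|\text{ hops})$ both converge to $\theta^+\theta^->0$ as $|x-y|\to\infty$.

For symmetric rules, this gives sharpness and uniqueness for the weak and strong $i\mathcal S$-graphs, each at its own threshold.

The next theorem needs no regularity, so it covers every gain function and rate in [15]. Write $(\lambda,\mu)\prec(\lambda',\mu')$ if $\lambda<\lambda'$ and $\mu>\mu'$.

**Theorem 2.** Let $\varphi$ be any link rule, and let $(\lambda,\mu)\prec(\lambda',\mu')$. Then either $\operatorname{rad}^+(0)$ and $\operatorname{rad}^-(0)$ both have exponential tails in $G(\lambda,\mu)$, or $G(\lambda',\mu')$ almost surely has an infinite SCC.

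**Corollary 3.** Let link rules $\varphi_k$ converge pointwise to a regular rule $\varphi$, and let $\lambda>\lambda_c(\varphi)$. For large $k$, the graph with rule $\varphi_k$ has an infinite SCC. In particular, above the threshold of the secrecy graph, an infinite SCC exists at some positive rate $\varrho$, whatever the gain function and the power.

We make no claim at $\lambda=\lambda_c$. The recent proof that critical Bernoulli percolation has no infinite cluster (see [7]) rests on a correlation inequality that we do not have for this directed, dependent model.

### Method

We first show that a small change of intensities pays for both a truncation to finite range and the addition of independent two-way relays. Comparison with a finite-range model is the strategy of [3, 4]. Here it has a short direct proof, because a hole of radius $n$ in $\mathcal E$ has probability $e^{-cn^d}$, while a relay line across it costs only $e^{-Cn}$.

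We then apply the decision-tree method of [5, 6] to the sum of the in- and out-connection probabilities. Next, a directed form of the Grimmett–Marstrand exploration [8] turns percolation in one direction into strong connectivity. Finally, a martingale argument conditional on the eavesdroppers shows that long paths join the infinite SCC with no further change of intensity.

## 2. Conventions and quoted results

Balls $B(x,n)$ are closed. For sets $S,T,\Lambda$, "$S\to T$ in $\Lambda$" means that a directed path with all its vertices in $\Lambda$ leads from a vertex in $S$ to a vertex in $T$. Constants $c,C$ may change from line to line. We write $\mathbb P_p$ for Bernoulli bond percolation on $\mathbb Z^d$.

Choose the unit of length so that $\kappa:=\varphi(1,1)\in(0,1]$. Reversing all edges swaps the arguments of $\varphi$, and so preserves the class of rules.

If $0$ has an incident edge of length at least $n$, then some ball of radius $n$ containing $0$ has no eavesdropper in its interior. This ball contains one of boundedly many fixed balls of radius $n/2$. Hence
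$$\mathbb P(0\text{ has an incident edge of length}\ge n)\le Ce^{-cn^d}.\tag{1}$$

We use Russo's formula, the Mecke formula, mixing of Poisson processes, and Harris's inequality (see [10] for the Poisson facts). An event is *increasing* if it is preserved by adding vertices and removing eavesdroppers. We also use the following.

**(A) The OSSS inequality** [14, 6]. Let $f$ be a $\{0,1\}$-valued function of finitely many independent variables. Suppose an algorithm determines $f$ and queries variable $z$ with probability $\delta_z$. Then $\operatorname{Var}f\le\sum_z\delta_zI_z$, where $I_z$ is the probability that resampling variable $z$ changes $f$.

**(B)** [5, Lemma 3.1]. Let $f_n$, $n\ge0$, be uniformly bounded, positive, nondecreasing, differentiable functions on $[0,t_0]$ that converge pointwise. Suppose $f_n'\ge c\,nf_n/\sum_{i<n}f_i$ for all $n\ge1$. Then there is $t_1\in[0,t_0]$ such that $f_n(t)$ decays exponentially for $t<t_1$, and $\lim_nf_n(t)>0$ for $t>t_1$.

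**(C)** [11]. For given $k$ and $p<1$, a $k$-dependent bond percolation on $\mathbb Z^d$ whose marginals are all close enough to $1$ dominates $\mathbb P_p$.

**(D)** [17]. Let $W\subset\mathbb Z^d$ be finite and connected. Its *exterior boundary* consists of the neighbours of $W$ in the infinite component of $\mathbb Z^d\setminus W$. This set is connected under steps of $\ell^\infty$-length $1$.

**(E)** [2]. For supercritical $p$, the infinite cluster is unique. For some $C$, the probability that $u$ and $v$ are connected, but at graph distance more than $C|u-v|$, tends to $0$ as $|u-v|\to\infty$.

## 3. Reduction to finite range

For $R\ge\sqrt d$, let $H=H_R(\lambda,\mu)$ be the subgraph of $G(\lambda,\mu)$ with edge condition
$$|x-y|<\varphi(r(x)\wedge R,\ r(y)\wedge R).$$
Its edges are shorter than $R$.

Partition space into a grid of cubic *cells* of diameter $\kappa/4$ and volume $v$. For a bounded connected set $F$, let $[F]$ be the set of cells within distance $2$ of $F$. Call $F$ *paved* if every cell of $[F]$ contains a node and no eavesdropper.

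If $F$ is paved, all nodes in cells meeting $F$ are mutually connected in $H$ through such nodes. Indeed, they have $r\ge1$, and points of touching cells are less than $\kappa$ apart.

**Lemma 4.** Let $(\lambda,\mu)\prec(\lambda',\mu')$, and put
$$\eta=\big(1-e^{-(\lambda'-\lambda)v}\big)\Big(1-\frac{1-e^{-\mu'v}}{1-e^{-\mu v}}\Big).$$
Let countably many bounded connected sets $F_i$ be *active* with probabilities $w_i$, independently of each other and of $(\Pi,\mathcal E)$. Suppose that for every cell $q$,
$$\sum_{i:\,q\in[F_i]}w_i^{1/|[F_i]|}\le\eta.\tag{2}$$
Then there is a coupling with a configuration $(\Pi',\mathcal E')$ of intensities $(\lambda',\mu')$ such that $\Pi\subset\Pi'$, $\mathcal E'\subset\mathcal E$, and every active set is paved in $(\Pi',\mathcal E')$.

*Proof.* Work independently in each cell $q$. Obtain $\Pi'$ by adding an independent Poisson process, and let $\xi_1$ indicate that a point is added in $q$.

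Let $\xi_2$ be an independent bit with $\mathbb P(\xi_2=0)=(1-e^{-\mu'v})/(1-e^{-\mu v})$. If $\xi_2=1$ or $\mathcal E\cap q=\emptyset$, set $\mathcal E'\cap q=\emptyset$. Otherwise retain a uniform subset of $\mathcal E\cap q$ whose size has the Poisson$(\mu'v)$ law conditioned to be positive. This is possible because these conditioned laws have monotone likelihood ratios, and so increase stochastically with the parameter.

The resulting pair $(\Pi',\mathcal E')$ has the right law. The bit $\xi_q=\xi_1\xi_2$ has mean $\eta$ and is independent of $(\Pi,\mathcal E)$. When $\xi_q=1$, the cell contains a point of $\Pi'$ and none of $\mathcal E'$.

For $q\in[F_i]$, take independent bits $\zeta_{i,q}$ of mean $w_i^{1/|[F_i]|}$. By (2), we can generate them from $\xi_q$ and fresh randomness so that they all vanish unless $\xi_q=1$. Declare $F_i$ active when all its bits equal $1$. ∎

**Proposition 5 (truncation).** Let $(\lambda,\mu)\prec(\lambda',\mu')$. There is $C_0=C_0(d,\kappa,\mu,\mu')$ such that, if $R^{d+1}\ge C_0/\min(\lambda'-\lambda,1)$, then for all Borel sets $S,T$,
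$$\mathbb P\big(S\to T\text{ in }G(\lambda,\mu)\big)\le\mathbb P\big(S\to T\text{ in }H_R(\lambda',\mu')\big).$$

*Proof.* By monotonicity in $R$, we may take $R=\sqrt d\,2^{k_0}$ with $k_0\ge1$. Put $\mu_0=(\mu+\mu')/2$. Split $\mathcal E$ into independent processes $\mathcal E_0,\mathcal E_1,\dots$, where $\mathcal E_0$ has intensity $\mu_0$ and $\mathcal E_k$ has intensity $\varepsilon_k=(\mu-\mu_0)/(k(k+1))$ for $k\ge1$. Let $H_0$ be the truncated graph built from $(\Pi,\mathcal E_0)$.

Call a dyadic cube $Q$ of side $2^k$, $k\ge k_0$, *empty* if it misses $\mathcal E_k$. These events have probabilities $w_k=\exp(-\varepsilon_k2^{kd})$. They are independent of each other and of $(\Pi,\mathcal E_0)$. Let $\widehat Q$ be the $\sqrt d\,2^{k+1}$-neighbourhood of $Q$. Form $G^*$ from $H_0$ by adding, for each empty $Q$, all edges between nodes in $\widehat Q$.

Then $G\subset G^*$. To see this, take an edge from $x$ to $y$ in $G$, and put $m=\max(r(x),r(y))$. If $m\le R$, the edge belongs to $H_0$. Otherwise $\sqrt d\,2^k<m\le\sqrt d\,2^{k+1}$ for some $k\ge k_0$. The cube $Q$ of side $2^k$ containing the endpoint that attains $m$ is then empty, and $x,y\in\widehat Q$.

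We now replace the complete graph on $\widehat Q$ by *bridges*. There is one bridge for each pair of cells $q,q'$ meeting $\widehat Q$, including $q=q'$. It is active independently with probability $w_k$, and then adds all edges between nodes in $q\cup q'$.

Replacing one cube cannot lower $\mathbb P(S\to T)$, by a comparison in the style of McDiarmid [13]. Condition on everything else. The only case to consider is that $S\to T$ holds with the complete graph and fails without it. Shortcutting gives a path that uses exactly one added edge. So one particular bridge suffices, and it is active with probability $w_k$. We replace finitely many cubes one at a time, and then pass to the limit, using that paths are finite.

Associate to a bridge the union $F$ of its two cells and the segment between their centres. At level $k$ we have $|[F]|\le C2^k$, and a given cell belongs to $[F]$ for at most $C2^{2kd}$ bridges. Since $d\ge2$, the sum in (2) is at most
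$$\sum_{k\ge k_0}C2^{2kd}\exp\big(-c\,2^{k(d-1)}/k^2\big)\le CR^{-d-1}.$$
Apply Lemma 4 to $(\lambda,\mu_0)\prec(\lambda',\mu')$, for which $\eta\ge c\min(\lambda'-\lambda,1)$. Every edge of $H_0$, and every edge of an active bridge, is then realized by a path in $H_R(\lambda',\mu')$. ∎

### Hubs

For $Z\subset\mathbb Z^d$, let $H[Z]$ be $H$ with the sites of $Z$ added as vertices, called *hubs*. Each hub is joined in both directions to all nodes within distance $3R$ and all hubs within distance $6R$. Write $H^t$ when each site lies in $Z$ independently with probability $t$.

**Lemma 6.** Fix $R$ and $(\lambda,\mu)\prec(\lambda',\mu')$. For all small $t>0$, we can couple $H^t_R(\lambda,\mu)$ with $H_R(\lambda',\mu')$ as follows. Each hub $z$ has a representative node $z^*$ of the second graph, with $|z-z^*|\le1$ and $r(z^*)\ge1$. Nodes represent themselves. If $x\to y$ in $\Lambda$ in the first graph, then $x^*\to y^*$ within distance $4R$ of $\Lambda$ in the second.

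*Proof.* Apply Lemma 4 to the balls $B(z,3R)$, $z\in\mathbb Z^d$, with probabilities $t$. Let $z^*$ be a node in the cell containing $z$. The ball of a hub contains every node adjacent to it, and meets the ball of every adjacent hub. ∎

Everything in this coupling is a bounded-range function of independent variables attached to the cells.

Put $U_z=z+[-\frac12,\frac12)^d$. Let $\omega_z$ be the Poisson configuration in $U_z$, and let $X_z=(\omega_z,\mathbf 1_{z\in Z})$. We will repeatedly use these facts.

- Edges of $H[Z]$ have length at most $6R$.
- The edges at a vertex $x$ are determined by the $X_z$ with $|z-x|\le7R$.
- The graph induced on a set $O$ is determined by the $X_z$ with $\operatorname{dist}(z,O)\le2R$.

To *explore* a component $\mathcal C$, we reveal the variables within $7R$ of each vertex as it is found. Afterwards the unrevealed variables still have their product law, and they determine the graph induced on the points at distance more than $10R$ from $\mathcal C$.

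A *hub ball* is a ball, centred at a lattice site, all of whose lattice sites are hubs. Every point of it is within $R$ of one of these hubs. All vertices in a hub ball are therefore mutually connected inside it.

## 4. Exponential decay

Put $\Lambda_n=\bigcup_{|z|_\infty\le n}U_z$. With probabilities taken in $H^t$, define
$$f_n(t)=\mathbb P(U_0\to\Lambda_n^c)+\mathbb P(\Lambda_n^c\to U_0).$$

**Proposition 7.** Let $t_0\in(0,1)$. If $H^{t_0}$ almost surely has no infinite in- or out-component, then $f_n(0)\le Ce^{-cn}$.

*Proof.* Let $t\le t_0$ and $n\ge1$. Let $A=\{S\to T\}$ be either event in the definition of $f_n$. It is determined by the graph within $6R$ of $\Lambda_n$, hence by finitely many $X_z$.

*Influences.* Suppose $X$ and $X'$ differ only at $z$, and $A$ holds for $X'$. We claim that $A$ holds for $X$ once $z$ is made a hub.

Take a path from $S$ to $T$ for $X'$. Call a node *affected* if it is within $2R$ of $z$. All edges between other vertices survive in the new configuration, so we may assume the path contains an affected node. Let $a$ be the first one.

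If $a$ has a predecessor, this is a node within $3R$ of $z$ or a hub within $5R$ of $z$, so it equals $z$ or is joined to $z$. Otherwise $a\in S$. In that case, either $a\in U_z$ and so $z\in S$, or $a$ is still present and is joined to $z$. Thus $S\to z$. The same argument at the last affected node gives $z\to T$, proving the claim.

It follows that $I_z\le2\,\mathbb P(\text{the hub at }z\text{ is pivotal for }A)$. By Russo's formula,
$$\sum_zI_z\le2\frac{d}{dt}\mathbb P(A).$$

*Revealments.* For $0\le j<n$, use the following algorithm. Find all vertices within $6R$ of $\partial\Lambda_j$, and explore their in- and out-components in the finite graph above. Every path from $S$ to $T$ contains such a vertex, so the algorithm determines $A$.

Put $k=\lceil20R\rceil$ and $i=\big|j-|z|_\infty\big|$. If $i\ge k$ and $z$ is queried, then a vertex within $7R$ of $z$ has a path to or from the starting layer. A union bound over nearby unit cubes gives $\delta_z(j)\le Cf_{i-k}$.

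Each value of $i$ occurs for at most two values of $j$. Also $f_i$ is nonincreasing in $i$, and $f_0(t)\ge f_0(0)>0$. Hence
$$\sum_{j<n}\delta_z(j)\le C\sum_{i<n}f_i.$$

*Conclusion.* The event $A$ fails if $U_0$ contains no vertex, so $1-\mathbb P(A)\ge e^{-\lambda}(1-t_0)$. Summing (A) over $j$ and over the two events gives
$$f_n'\ge c\,\frac{nf_n}{\sum_{i<n}f_i}.$$
By hypothesis $f_n(t_0)\to0$. So $t_1=t_0$ in (B), which proves the proposition. ∎

## 5. From percolation in one direction to strong connectivity

Throughout this section, **assume that $H$ has an infinite out-component with positive probability**. By ergodicity it then has one almost surely.

**Proposition 8.** Let $t,p\in(0,1)$. There are an integer $L$ and $c>0$ with the following property. Put $D_v=Lv+[-3L,3L]^d$ and $D_V=\bigcup_{v\in V}D_v$. For every finite $V\subset\mathbb Z^d$, all $u_0,v_0\in V$, and all lattice sites $x\in D_{u_0}$ and $y\in D_{v_0}$, the graph $H^t$ satisfies
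$$\mathbb P(x,y\text{ are hubs and }x\to y\text{ in }D_V)\ge c\,\mathbb P_p(u_0\leftrightarrow v_0\text{ in }V).$$

*Proof.* **Step 1: aiming.** We show that for each $\delta>0$ there is $m\ge R$ such that, for all $L\ge100m$, all adjacent $u,v\in\mathbb Z^d$ and all $a\in B(Lu,L/10)$, the graph $H$ satisfies
$$\mathbb P\big(B(a,m)\to B(Lv,L/20)\text{ in }B(Lu,2L)\big)\ge1-\delta.\tag{3}$$

Let $\ell=|a-Lv|\in[0.9L,1.1L]$. For a unit vector $e$, let $A_e$ be the event that $B(a,m)\to B(a+\ell e,L/20)$ in $B(a,\ell+R)$. These events are increasing, and they have equal probabilities by rotation invariance.

Take a $1/30$-net $e_1,\dots,e_k$ of the unit sphere. If a node of $B(a,m)$ has an infinite out-component, stop a path from it on first leaving $B(a,\ell)$. This shows that some $A_{e_i}$ occurs. By Harris's inequality,
$$\mathbb P(A_e^c)^k\le\mathbb P\big(\text{no node of }B(0,m)\text{ has an infinite out-component}\big).$$
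The right side tends to $0$ as $m\to\infty$, which proves (3).

**Step 2: the exploration.** We add hubs in independent *layers*, each of density $s$. For each bond $uv$ of $V$, reserve two layers on $D_u\cup D_v$. Also reserve an initial layer on $D_{u_0}$ and a final layer on $D_{v_0}$. Each site is covered by at most $M_d$ layers, where $M_d$ depends only on $d$. With $s=t/M_d$, their union is dominated by a hub set of density $t$.

Condition on the initial layer containing every site of $D_{u_0}$. At each stage, let $\mathcal C$ be the out-component of $x$ in $D_V$, using the layers added so far. We reveal those layers completely, and reveal $\omega_z$ only within $7R$ of $\mathcal C$.

Some sites of $V$ will be declared *occupied*. For each occupied $u$ there will be a hub ball $B(a,m)$, with $a\in B(Lu,L/10)$, whose hubs belong to $\mathcal C$. Initially only $u_0$ is occupied.

While there is an untested bond from an occupied $u$ to an unoccupied $v$, test it by adding its two layers in turn. Declare $v$ occupied if the required hub ball near $Lv$ then exists. We show that each test succeeds with conditional probability at least $p$.

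**Step 3: the first layer reaches the target.** Condition on the past. Put
$$T=B(Lv,L/20),\qquad\Lambda=B(Lu,2L),\qquad O=\{w:\operatorname{dist}(w,\mathcal C)>10R\}.$$
We want the enlarged component to come within $10R$ of $T$, so we may assume $T\subset O$.

Call a site $z$ a *contact* if $U_z$ contains a node $w$ such that $\operatorname{dist}(w,\mathcal C)\le11R$ and $w\to T$ by a path of $H$ in $O\cap\Lambda$. The number $K$ of contacts is a function of the unrevealed variables.

To estimate $K$, keep the sets $\mathcal C$ and $O$ fixed, and replace the revealed Poisson variables by independent copies. This gives an unconditioned copy of $H$ with the same contacts. The ball $B(a,m)$ is disjoint from $O$. So any path from $B(a,m)$ to $T$ in $\Lambda$ has a last node outside $O$, and that node is within $2R$ of a contact.

The eavesdroppers and the nodes in $O$ determine the contacts. Given these, the probability that there is no node outside $O$ within $2R$ of a contact is at least $e^{-C_1K}$, where $C_1=\lambda|B(0,2R)|$. Therefore (3) gives
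$$\mathbb E\,e^{-C_1K}\le\delta.$$

Return to the actual configuration. If the first layer makes $B(z,12R)$ a hub ball for some contact $z$, then the enlarged component reaches $T$. At least $cK$ of these balls are disjoint. So, for some $c_1\in(0,C_1]$ that does not depend on $\delta,m,L$, the failure probability is at most
$$\mathbb E\,e^{-c_1K}\le\big(\mathbb E\,e^{-C_1K}\big)^{c_1/C_1}\le\delta^{c_1/C_1},$$
by Jensen's inequality. Choose $\delta$ to make this at most $(1-p)/2$. This fixes $m$.

**Step 4: the second layer creates a hub ball.** Suppose $\mathcal C$ now comes within $10R$ of $T$. It also contains $a$, and it is connected by edges of length at most $6R$ when directions are ignored. So, for large $L$, there are at least $cL/m$ lattice sites in $B(Lv,L/10)$ that are more than $2m$ apart and each within $R$ of $\mathcal C$.

The second layer makes the balls of radius $m$ around these sites hub balls independently, each with a probability that does not depend on $L$. For large $L$, at least one succeeds with probability at least $1-(1-p)/2$. This fixes $L$.

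**Step 5: conclusion.** Each test succeeds with conditional probability at least $p$. The occupied set therefore dominates the $\mathbb P_p$-cluster of $u_0$ in $V$. If $v_0$ is occupied and the final layer contains all sites of $D_{v_0}$, then $x\to y$. The requirements on the initial and final layers cost a positive factor independent of $V$. ∎

**Lemma 9.** There are $p<1$ and $c>0$ such that $\mathbb P_p(u\leftrightarrow v\text{ in }V)\ge c$ for all $u,v\in V$, whenever $V$ is of one of the following forms, with $a,w$ positive integers:

- a box with all side lengths in $[w,w^3]$;
- a shell $\{v:a\le|v|_\infty\le a+w\}$ with $2(a+w)\le w^3$.

*Proof.* First consider a planar rectangle. If $u$ and $v$ are not connected, they are separated by a closed dual circuit or by a closed dual path between boundary points. If its length is $k<w$, it lies within $Ck$ of $u$ or $v$. So the probability of separation is at most
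$$C\sum_{k\ge1}k^2(3(1-p))^k+Cw^6\sum_{k\ge w}(3(1-p))^k.$$
For $p$ close to $1$, this is at most $1/2$, uniformly in $w$.

In a box, change one coordinate at a time within planar sections and apply Harris's inequality. A shell is a union of $2d$ such boxes, any two of which meet each other or a common third. ∎

**Corollary 10.** For every $t\in(0,1)$, almost surely some hub of $H^t$ lies in an infinite SCC.

*Proof.* Proposition 8 and Lemma 9, applied to large cubes, give $\mathbb P(x,y\text{ are hubs and }x\to y)\ge c$ for all lattice sites $x,y$. We finish as in [12]. By Harris's inequality, $0$ and $y$ are hubs in the same SCC with probability at least $c^2$. With probability at least $c^2$, this happens for infinitely many $y$. Now use ergodicity. ∎

We also need a local statement with probability close to $1$. Let $Z_1,Z_2$ be independent hub sets of density $t$. For an integer $N$, call $x\in Z_1$ *long* if, in $H[Z_1]$, it has both a path to and a path from the complement of $x+[-6N,6N]^d$.

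**Lemma 11.** With probability tending to $1$ as $N\to\infty$, both of the following hold.

- The cube $[-N/2,N/2]^d$ contains a long hub.
- All long hubs $x,y\in[-2N,2N]^d$ satisfy $x\to y$ in $[-9N,9N]^d$, in the graph $H[Z_1\cup Z_2]$.

*Proof.* The first assertion follows from Corollary 10.

For the second, fix $x$ and $y$. In $H[Z_1]$ restricted to $[-9N,9N]^d$, explore the out-component $\mathcal C$ of $x$ and the in-component $\mathcal D$ of $y$. If $x$ and $y$ are long, both components cross $[-4N,4N]^d\setminus[-2N,2N]^d$. Condition on such an outcome of the exploration.

Take $p$ from Lemma 9 and $L$ from Proposition 8. Choose at least $c\sqrt N$ shells $V$ of width $\lceil\sqrt N\rceil$ whose regions $D_V$ lie in this annulus and are $100R$ apart. Each region contains a lattice site $x'$ within $R$ of $\mathcal C$ and a lattice site $y'$ within $R$ of $\mathcal D$.

Replace the revealed variables by independent copies. In the resulting graph, each region independently has probability at least $c$ of containing a path from $x'$ to $y'$.

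On such a path, let $a$ be the last vertex within $10R$ of $\mathcal C$. Let $b$ be the first vertex, from $a$ onwards, within $10R$ of $\mathcal D$. The vertices strictly between $a$ and $b$ are more than $10R$ from $\mathcal C\cup\mathcal D$, so they form a path in the actual graph.

Suppose $Z_2$ makes the balls of radius $11R$ around the sites nearest to $a$ and $b$ into hub balls. These balls join $\mathcal C$ to that path, and the path to $\mathcal D$. If there is no vertex strictly between $a$ and $b$, the two balls share a hub. In either case $x\to y$.

Each region thus has an independent chance, bounded below, of producing $x\to y$. The failure probability is at most $e^{-c\sqrt N}$. Sum over the $O(N^{2d})$ pairs $x,y$. ∎

## 6. Equality of the thresholds

*Proof of Theorem 2.* Choose parameter pairs $(\lambda,\mu)\prec\alpha_1\prec\alpha_2\prec(\lambda',\mu')$. Take $R$ from Proposition 5 for $(\lambda,\mu)\prec\alpha_1$, and $t$ from Lemma 6 for $\alpha_1\prec\alpha_2$.

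Suppose $H^t_R(\alpha_1)$ almost surely has no infinite in- or out-component. Proposition 7 and a union bound over unit cubes show that paths between $B(0,n/2)$ and $B(0,n)^c$, in either direction, have exponentially small probability in $H_R(\alpha_1)$. Proposition 5 transfers this to $G(\lambda,\mu)$. Together with (1), it gives exponential tails for $\operatorname{rad}^\pm(0)$.

Otherwise, by Lemma 6, $H_R(\alpha_2)$ has an infinite in- or out-component with positive probability. Reversing the edges if necessary, Corollary 10 gives an infinite SCC in $H_R^{t'}(\alpha_2)$ for every $t'\in(0,1)$. A second application of Lemma 6 gives one in $H_R(\lambda',\mu')\subset G(\lambda',\mu')$. ∎

From now on $\varphi$ is regular. Regularity has two consequences. First,
$$\varphi(a,b)\ge\kappa\min(a,b,1).\tag{4}$$
Second, shrinking space preserves edges, so:

**(S)** For $a\ge1$, a rescaled copy of $G(\lambda,\mu)$ is distributed as a subgraph of $G(a\lambda,a\mu)$.

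*Proof of the threshold identity and of Theorem 1(1).* Put $\lambda_c=\lambda^{\rm sc}$. If $\lambda<\lambda_c$, choose $a>1$ with $a^2\lambda<\lambda_c$. By (S), $G(a\lambda,\mu/a)$ has no infinite SCC. Theorem 2 then gives part 1. In particular $\lambda^{\rm in},\lambda^{\rm out}\ge\lambda_c$, and the reverse inequalities are immediate.

For small $\mu'\le\mu$ and large $\lambda'$, each unit bond of $\mathbb Z^d$ is paved with probability close to $1$. By (C), $G(\lambda',\mu')$ has an infinite SCC. So (S) gives $\lambda_c<\infty$.

For small $\lambda$, Proposition 5 compares $G(\lambda,\mu)$ with $H_R(2\lambda,\mu/2)$, where $R=O(\lambda^{-1/(d+1)})$. Then $2\lambda|B(0,R)|<1$ if $\lambda$ is small enough. Counting self-avoiding paths shows that the truncated graph has no infinite component. Hence $\lambda_c>0$. ∎

*Remark.* Finiteness of the threshold can fail without regularity. If $g(0)<\infty$ and $\varrho>0$, then $\rho$ is bounded and vanishes on some interval $(0,a_0]$. Every edge then has bounded length and an endpoint with $r>a_0$. For large $\mu$, the unit cubes containing a point with $r>a_0$ form a finitely dependent set of very small density. So there is no percolation at any $\lambda$. This case should be excluded from the finiteness assertion of [15, Theorem 3.1].

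## 7. The supercritical phase

Fix $\lambda>\lambda_c$.

### A backbone

By (S), there is a pair $\alpha_0\prec(\lambda,\mu)$ at which $G$ has an infinite SCC. Choose $\alpha_0\prec\alpha_1\prec(\lambda',\mu)$ with $\lambda'<\lambda$. By Proposition 5, $H=H_R(\alpha_1)$ satisfies the assumption of Section 5 for some $R$.

Choose $t$ small enough that Lemma 6 couples $H[Z_1\cup Z_2]$ with $H_R(\lambda',\mu)$. Write $(\Pi',\mathcal E)$ for the configuration of the latter graph, and let $r$ refer to $\mathcal E$. We realize $G(\lambda,\mu)$ on $\Pi=\Pi'\cup\Pi''$, where $\Pi''$ is an independent Poisson process of intensity $\lambda-\lambda'$.

Let $Q_v=Nv+[-N/2,N/2]^d$, and let $jQ_v$ be the concentric cube of side $jN$. Call $v\in\mathbb Z^d$ *good* if:

- **(a)** the event of Lemma 11, translated by $Nv$, holds;
- **(b)** $r<N/10$ throughout $3Q_v$;
- **(c)** the eavesdroppers in $4Q_v$ are more than $4\sigma$ apart;
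- **(d)** $20Q_v$ contains at most $M$ points of $\Pi'$.

Choose $N$ large, and then $\sigma\in(0,1)$ small and $M$ large. The probability of being good is then as close to $1$ as we wish, while the range of dependence in $v$ stays bounded. By (C), we can place a $\mathbb P_p$-configuration inside the set of bonds with two good ends, with $p$ as close to $1$ as we wish. Let $\mathcal I$ be its infinite cluster.

For good $v$, choose a long hub in $Q_v$, and let $b_v\in\Pi'$ be its representative. If $u,v$ are adjacent and good, then $b_u\to b_v$ in $H_R(\lambda',\mu)$, inside $20Q_u$ and in at most $M$ hops. Thus the *backbone* $\{b_v:v\in\mathcal I\}$ lies in one infinite SCC.

Let $\mathcal F$ be the $\sigma$-field generated by everything in this construction except $\Pi''$.

*Proof of Corollary 3.* Add to goodness the requirement that every edge of $H_R(\lambda',\mu)$ in $20Q_v$ is also an edge of the truncated graph with rule $\varphi_k$. This is a local condition involving finitely many strict inequalities, so its probability tends to $1$ as $k\to\infty$. For large $k$, the construction therefore gives a backbone for $\varphi_k$. Finally, $\rho(a)\to a$ as $\varrho\downarrow0$. ∎

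**Lemma 12.** If $p$ is close enough to $1$, the following holds with probability at least $1-Ce^{-cn}$. Every nearest-neighbour path from $[-n,n]^d$ to the complement of $[-2n,2n]^d$ visits at least $n/4$ sites of $\mathcal I\cap[-2n,2n]^d$.

*Proof.* Call $v$ *sound* if all bonds in $v+[-1,1]^d$ are open. Put $W_0=[-n,n]^d\cap\mathbb Z^d$. Outside an event of probability $Ce^{-cn}$, two properties hold:

- $W_0$ meets $\mathcal I$, by counting dual circuits in a coordinate plane.
- Every self-avoiding path of $n$ sites starting in $W_0$ has more than $n/2$ sound sites, by counting paths.

Given $W_j$, form $W_j'$ by adding all sites reachable from it through unsound sites. Form $W_{j+1}$ by adding all neighbours of $W_j'$. Each site of $W_j$ can be reached from $W_0$ using at most $j$ sound sites outside $W_0$. Hence $W_{j+1}\subset[-2n,2n]^d$ for $j<n/4$ and $n\ge8$.

The exterior boundaries of the sets $W_j'$ are disjoint, consist of sound sites, and separate $W_0$ from infinity. By (D), each lies in a single open cluster. Each meets an infinite open path from $W_0$, so each lies in $\mathcal I$. A path as in the statement meets all those with $j<n/4$. ∎

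### Long paths reach the backbone

**Proposition 13.** For all $x\in\mathbb R^d$ and $n\ge1$,
$$\mathbb P\big(\operatorname{rad}^+(x)>n,\text{ but }x\text{ has no path to the backbone in }B(x,n)\big)\le Ce^{-cn}.$$
The same holds with the directions reversed.

*Proof.* The properties of the backbone are symmetric under reversal, so we treat only the outgoing case. Let $\mathcal C$ be the out-component of $x$ in $B(x,n)$.

**Step 1: geometry of a good block.** Let $v$ be good. We claim that every edge whose segment meets $2Q_v$ is shorter than $N/10$.

Name its endpoints $y,y'$ so that $|y-y'|<r(y)$, and let $w\in2Q_v$ lie on the segment. If $|y-w|>N/10$, take the point $w'$ between $y$ and $w$ at distance $N/10$ from $w$. Then $w'\in3Q_v$, and
$$r(w')\ge r(y)-|y-w'|>|w'-y'|\ge N/10.$$
This contradicts (b). So $y\in3Q_v$, and $|y-y'|<r(y)<N/10$.

Now consider a path, drawn as a polygonal line, that meets $Q_v$ and later leaves $2Q_v$. It has a stretch of consecutive nodes in $2Q_v$ of diameter at least $N/4$. One of these nodes has $r\ge\sigma$. Otherwise consecutive nodes would be less than $\sigma$ apart, and by (c) they would all have the same nearest eavesdropper. The stretch would then have diameter less than $2\sigma$.

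Partition space into a grid of cubic *tiles* of diameter $\kappa\sigma/5$. A tile is *safe* if it contains a point with $r\ge\sigma$, in which case $r\ge\sigma/2$ throughout it. By (4), nodes in equal or touching safe tiles are joined in both directions.

Any two points of $2Q_v\cap\{r\ge\sigma\}$ are joined by a curve in $3Q_v\cap\{r\ge\sigma\}$. To construct one, follow the segment between them and detour along the spheres of radius $\sigma$ around eavesdroppers, using (c). In particular, the tile of any such point is joined to the tile of $b_v$ by a chain of at most $J$ touching safe tiles meeting $3Q_v$. Here $J$ is a constant.

**Step 2: many approaches to the backbone.** Consider only safe tiles contained in $B(x,n)$. Let $\mathcal W_j$ consist of those joined, in at most $j$ steps through such tiles, to a tile containing a backbone node. These families are $\mathcal F$-measurable. Let $K_j$ count the tiles of $\mathcal W_j$ that contain a node of $\mathcal C$. If $K_0\ge1$, then $x$ reaches the backbone in $B(x,n)$.

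If $\operatorname{rad}^+(x)>n$, take a path from $x$ stopped on leaving $B(x,n)$. The closed blocks met by its polygonal line form a nearest-neighbour connected set. Apply Lemma 12 around the block of $x$, at a scale equal to a small multiple of $n$. Outside an event of probability $Ce^{-cn}$, the line meets at least $cn$ blocks $Q_v$ with $v\in\mathcal I$ and $4Q_v\subset B(x,n)$. By Step 1, and since the cubes $2Q_v$ have bounded overlap,
$$\mathbb P(\operatorname{rad}^+(x)>n,\ K_J<cn)\le Ce^{-cn}.\tag{5}$$

**Step 3: moving one tile closer.** We show that for $1\le j\le J$ and $k>0$,
$$\mathbb P(K_j\ge k,\ K_{j-1}\le ck\mid\mathcal F)\le e^{-ck}.\tag{6}$$

For a node $y$, put $O(y)=\{w:|y-w|<\varphi(r(y),r(w))\}$. Call a tile *covered* if it lies in $O(y)$ for some $y\in\mathcal C$. Each tile counted by $K_j$ equals or touches a tile of $\mathcal W_{j-1}$, which is then covered. So at least $3^{-d}K_j$ tiles of $\mathcal W_{j-1}$ are covered.

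Given $\mathcal F$, explore $\mathcal C$ as follows. For each discovered node $y$ and each tile $q$ meeting $B(x,n)$ in turn, reveal $\Pi''$ in the previously unrevealed part of $O(y)\cap q\cap B(x,n)$. All nodes of $\Pi$ in $O(y)\cap B(x,n)$ join $\mathcal C$.

Call a step a *trial* if $q\in\mathcal W_{j-1}$ and no point of $\Pi''$ has yet been found in $q$. The trial *succeeds* if it finds one. If the $i$th trial reveals volume $v_i$, its conditional probability of success is
$$p_i=1-e^{-(\lambda-\lambda')v_i}\ge c_2v_i/|q|$$
for a constant $c_2>0$.

Let $S$ count the successes. Since $1-p_i(1-e^{-1})\le e^{-p_i/2}$, the process $\exp(\frac12\sum p_i-S)$ is a nonnegative supermartingale.

At the end of the exploration, $S\le K_{j-1}$. Each covered tile of $\mathcal W_{j-1}$ without a success was revealed entirely by trials, so it contributes at least $c_2$ to $\sum p_i$. Hence
$$\mathbb E\Big[\exp\Big(\tfrac{c_2}2\big(3^{-d}K_j-K_{j-1}\big)-K_{j-1}\Big)\Bigm|\mathcal F\Big]\le1.$$
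Markov's inequality gives (6).

Starting from (5) and applying (6) $J$ times gives $\mathbb P(\operatorname{rad}^+(x)>n,\ K_0=0)\le Ce^{-cn}$. ∎

### Completion of the proof

*Proof of Theorem 1(2).* A node with a path to the backbone has an infinite out-component, and a node with a path from it has an infinite in-component. So the tail bounds follow from Proposition 13.

Now fix $x\ne y$ and add both as nodes. Suppose $x$ has an infinite out-component, $y$ has an infinite in-component, and $x\not\to y$. Then neither component contains the other added point. Proposition 13, with $n\to\infty$, shows that almost surely $x$ reaches the backbone and the backbone reaches $y$. So this event has probability zero.

By the Mecke formula, almost surely no pair of nodes of $\Pi$ has this property. In particular, any two infinite SCCs coincide. The backbone shows that one exists, and the Mecke formula then gives $\theta^\pm>0$. ∎

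*Proof of Theorem 1(3).* Fix $n$. Let $A_n$ be the event that $\operatorname{rad}^+(x)>n$ when only $x$ is added, and $\operatorname{rad}^-(y)>n$ when only $y$ is added. By mixing, as $|x-y|\to\infty$,
$$\mathbb P(A_n)\to\mathbb P(\operatorname{rad}^+(0)>n)\,\mathbb P(\operatorname{rad}^-(0)>n).$$

If $x\to y$ and $A_n$ fails, then $x$ or $y$ has an incident edge of length at least $|x-y|-n$. By (1), this has probability tending to $0$. Letting $n\to\infty$ gives $\limsup\mathbb P(x\to y)\le\theta^+\theta^-$.

Conversely, on $A_n$, outside an event of probability $Ce^{-cn}$, there are $u,v\in\mathcal I$ with $x\to b_u$ in $B(x,n)$ and $b_v\to y$ in $B(y,n)$. With probability tending to $1$, these two balls contain at most $|x-y|$ nodes in total.

For fixed $n$ there are boundedly many possible pairs $u,v$. By (E), with probability tending to $1$, every such pair in $\mathcal I$ is joined by an open path of length at most $C|x-y|$. Each of its bonds costs at most $M$ hops. Thus, for a constant $C'$ independent of $n$,
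$$\liminf_{|x-y|\to\infty}\mathbb P\big(x\to y\text{ in at most }C'|x-y|\text{ hops}\big)\ge\theta^+\theta^--Ce^{-cn}.$$
Let $n\to\infty$. ∎

## References

1. E. Andjel, N. Chabot, E. Saada, *A shape theorem for an epidemic model in dimension $d\ge3$*, arXiv:1110.0801.
2. P. Antal, A. Pisztora, *On the chemical distance for supercritical Bernoulli percolation*, Ann. Probab. 24 (1996).
3. B. Dembin, F. Severo, *Supercritical sharpness for Voronoi percolation*, arXiv:2311.00555.
4. H. Duminil-Copin, S. Goswami, P.-F. Rodriguez, F. Severo, *Equality of critical parameters for percolation of Gaussian free field level sets*, Duke Math. J. 172 (2023).
5. H. Duminil-Copin, A. Raoufi, V. Tassion, *Sharp phase transition for random-cluster and Potts models via decision trees*, Ann. of Math. 189 (2019).
6. H. Duminil-Copin, A. Raoufi, V. Tassion, *Exponential decay of connection probabilities for subcritical Voronoi percolation in $\mathbb R^d$*, Probab. Theory Related Fields 173 (2019).
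7. J.-B. Gouéré, *On the proof of the Kozma–Nitzan conjecture*, arXiv:2610.30063.
8. G. Grimmett, J. Marstrand, *The supercritical phase of percolation is well behaved*, Proc. Roy. Soc. London A 430 (1990).
9. M. Haenggi, *The secrecy graph and some of its properties*, arXiv:0804.2249.
10. G. Last, M. Penrose, *Lectures on the Poisson Process*, Cambridge University Press, 2017.
11. T. Liggett, R. Schonmann, A. Stacey, *Domination by product measures*, Ann. Probab. 25 (1997).
12. Y. Liu, L. Rolla, Y. Shi, *Percolation on bidirected graphs*, arXiv:2610.28762.
13. C. McDiarmid, *General percolation and random graphs*, Adv. Appl. Probab. 13 (1981).
14. R. O'Donnell, M. Saks, O. Schramm, R. Servedio, *Every decision tree has an influential variable*, FOCS 2005.
15. P. Pinto, M. Win, *Percolation and connectivity in the intrinsically secure communications graph*, IEEE Trans. Inform. Theory 58 (2012). Theorem numbers refer to arXiv:1008.4161.
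16. A. Sarkar, M. Haenggi, *Percolation in the secrecy graph*, Discrete Appl. Math. 161 (2013).
17. Á. Timár, *Boundary-connectivity via graph theory*, Proc. Amer. Math. Soc. 141 (2013).
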